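\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\op{{\mathtt{op}}}
\def\HS{{\mathtt{HS}}}
\def\SU{{\rm SU(2)}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Fourier multipliers and Hardy--Littlewood--Paley\\
inequalities on SU(2) without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the $L^p$--$L^q$ multiplier theorem of
Akylzhanov, Nursultanov and Ruzhansky on $\SU$, for all
$1<p\leq 2\leq q<\infty$ and with explicit constants. It rests on an $L^p$
form of Bessel's inequality, obtained by completing a square and integrating
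in one parameter. The Hausdorff--Young inequality, Lorentz spaces and
interpolation theorems are not needed. The same lemma yields the
Hardy--Littlewood and Paley inequalities.
\end{abstract}

\section{Introduction}

A sequence $\lambda=\{\lambda_k\}_{k\in\ZZ^n}$ acts on functions on the torus
$\TT^n$ through $\widehat{T_\lambda f}(k)=\lambda_k\widehat f(k)$. When $p$
and $q$ lie on opposite sides of $2$, the size of $\lambda$ alone can ensure
that $T_\lambda$ maps $L^p$ to $L^q$. The basic result is the periodic form of
a theorem of H\"ormander \cite[Theorem 1.11]{Ho}; for two-sided estimates see
Nursultanov and Tleukhanova \cite{NT}.

\begin{thm}
If $1<p\leq2\leq q<\infty$, then
$$
\|T_\lambda\|_{L^p(\TT^n)\to L^q(\TT^n)}\lesssim
\sup_{s>0}s\,\bigl(\#\{k\colon|\lambda_k|>s\}\bigr)^{\frac1p-\frac1q}.
$$
\end{thm}

Akylzhanov, Nursultanov and Ruzhansky \cite{ANR} found the corresponding
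estimates on $\SU$, where the symbol of a multiplier $A$ is a sequence of
matrices $\sigma_A(l)$, $l\in\frac12\NN_0$. In the same range of exponents
they showed that
\begin{equation}\label{EQ:main}
\sup_l\frac{|\Tr\sigma_A(l)|}{(2l+1)^{1+\frac1{p'}+\frac1q}}
\lesssim\|A\|_{L^p\to L^q}\lesssim
\sup_{s>0}s\Bigl(\sum_{\|\sigma_A(l)\|_\op>s}(2l+1)^2\Bigr)^{\frac1p-\frac1q}.
\end{equation}
Extensions to homogeneous manifolds and to unimodular groups appear in
\cite{ANR2,AR}.

The substantial half of \eqref{EQ:main} is the upper bound. Its proof in
\cite{ANR} follows H\"ormander. The Marcinkiewicz theorem gives a Paley
inequality, which is interpolated with the Hausdorff--Young inequality in
weighted spaces, and two ranges of exponents are then linked by taking
adjoints. The shortest earlier proofs known to us, which hold in much greater
generality, are those of Zhang \cite{Z} and of Ruzhansky and Tulenov
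\cite{RTu}. They use the Hausdorff--Young inequality in Lorentz spaces and its
dual, both obtained by real interpolation, together with the H\"older and
embedding inequalities for Lorentz spaces.

In this paper we prove \eqref{EQ:main} from the Peter--Weyl theorem and
H\"older's inequality. The one idea is the following variant of Bessel's
inequality (Lemma \ref{LEM:Bessel}). Let $f_1,f_2,\ldots$ be the components of
$f$ along distinct representations, taken in any order, and let
$|f_1+\dots+f_n|\leq M_n$ with $M_n>0$ non-decreasing. Then
\begin{equation}\label{EQ:key}
\sum_n M_n^{p-2}\|f_n\|_2^2\leq\frac{2^{2-p}}{p-1}\|f\|_p^p,
\qquad 1<p\leq2.
\end{equation}
One choice of $M_n$, followed by the Cauchy--Schwarz inequality, gives the
upper bound in \eqref{EQ:main}. Another choice gives the $\SU$ versions,
proved in \cite{ANR}, of the inequalities of Hardy and Littlewood \cite{HL}
and of Paley \cite{P}. The lower bound needs only the comparison of $L^p$ and
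$L^q$ with $L^2$.

The closest earlier idea is in Chemin and Xu's proof of the Sobolev inequality
\cite{CX}, developed for general spectral projections by Rumin \cite{Ru}. One
cuts the spectrum at the point where the low frequency part reaches height
$t$, and then integrates in $t$. We borrow this device, which has its roots in
real interpolation. In fact \eqref{EQ:Sobolev} below is, up to the constant,
dual to a special case of \cite[Theorem 1.1]{Ru}. Here the device is used
directly for $p\leq2$, a completed square replaces the analysis of level sets,
and the bounds $M_n$ are left free, so that one lemma covers both the
multiplier theorem and Paley's inequality. Apart from the explicit constants,
the theorems are those of \cite{ANR}; our contribution is the proofs.

Section \ref{SEC:HLP} sets up the notation and states the inequalities for
Fourier coefficients. Section \ref{SEC:lower} treats the lower bounds. Section
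\ref{SEC:upper} contains the entire proof of the upper bound, including
\eqref{EQ:key}, and uses only the notation of the preceding sections. The
statements of Section \ref{SEC:HLP} are proved in Section \ref{SEC:proofs}.

Throughout, $1/p+1/p'=1$, the sign $\lesssim$ hides a constant depending only
on the exponents, and
$$
c_p=\frac{2^{2-p}}{p-1},\qquad C_p=2^{2-p}c_p,\qquad 1<p\leq2.
$$

\section{Hardy--Littlewood and Paley inequalities on
\texorpdfstring{$\SU$}{SU(2)}}\label{SEC:HLP}

We use the Haar measure of total mass one, and write $\|\cdot\|_p$ for the norm
of $L^p=L^p(\SU)$ and $\langle f,g\rangle=\int f\overline g$. For
$l\in\frac12\NN_0$ let $t^l$ be the irreducible unitary representation of
dimension $d_l=2l+1$, and let $\chi_l=\Tr t^l$. The Fourier coefficients of
$f\in L^1$ are $\widehat f(l)=\int f(y)t^l(y)^*\,dy$, and its
\emph{components} are
\begin{equation}\label{EQ:component}
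f_l(x)=d_l\Tr\bigl(\widehat f(l)t^l(x)\bigr)
=d_l\int f(y)\chi_l(y^{-1}x)\,dy.
\end{equation}
We need the following standard parts of the Peter--Weyl theory (see
\cite{RT}). The characters are orthonormal and $|\chi_l|\leq d_l$. Components
with different indices are orthogonal, and for $f,g\in L^1$
\begin{equation}\label{EQ:orth}
\langle f,g_l\rangle=\langle f_l,g_l\rangle,\qquad
\|f_l\|_2^2=d_l\|\widehat f(l)\|_\HS^2.
\end{equation}
Finite sums of components, called trigonometric polynomials, are dense in
$L^p$ for $1\leq p<\infty$.

The next five statements are Theorem 2.2, Corollary 2.3, Theorem 2.4,
Corollary 2.6 and Theorem 2.8 of \cite{ANR}, with explicit constants. We begin
with the Hardy--Littlewood inequality and its dual.

\begin{thm}\label{THM:HL}
For $1<p\leq2$ and $f\in L^p$,
$$
\sum_l d_l^{\frac52p-4}\|\widehat f(l)\|_\HS^p\leq C_p\|f\|_p^p.
$$
\end{thm}

\begin{cor}\label{COR:dual}
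Let $2\leq p<\infty$. Any matrices $\widehat f(l)$ for which the sum below
converges are the Fourier coefficients of some $f\in L^p$, and
$$
\|f\|_p^p\leq C_{p'}^{p-1}\sum_l d_l^{\frac52p-4}\|\widehat f(l)\|_\HS^p.
$$
\end{cor}

The Paley inequality allows a general weight $w(l)\geq0$; in \cite{ANR} it is
written as $w(l)=\|\sigma(l)\|_\op$. Put
$$
K_w=\sup_{s>0}s\sum_{w(l)\geq s}d_l^2.
$$

\begin{thm}\label{THM:Paley}
If $1<p\leq2$, $f\in L^p$ and $K_w<\infty$, then
$$
\sum_l d_l^{2-\frac p2}\|\widehat f(l)\|_\HS^p\,w(l)^{2-p}
\leq C_pK_w^{2-p}\|f\|_p^p.
$$
\end{thm}

\begin{cor}\label{COR:HYP}
Under the same assumptions, for $p\leq b\leq p'$,
$$
\Bigl(\sum_l d_l^{2-\frac b2}
\bigl(\|\widehat f(l)\|_\HS\,w(l)^{\frac1b-\frac1{p'}}\bigr)^b\Bigr)^{\frac1b}
\leq C_p^{\frac1p}K_w^{\frac1b-\frac1{p'}}\|f\|_p.
$$
\end{cor}

The last statement is a necessary condition for membership in $L^p$ when
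$p\geq2$.

\begin{thm}\label{THM:trace}
For $2\leq p<\infty$ and $f\in L^p$,
$$
\sum_l d_l^{p-2}\Bigl(\sup_{k\geq l}\frac{|\Tr\widehat f(k)|}{d_k}\Bigr)^p
\leq\frac{\pi^2}6\|f\|_p^p.
$$
\end{thm}

\section{Lower bounds for Fourier multipliers on
\texorpdfstring{$\SU$}{SU(2)}}\label{SEC:lower}

A Fourier multiplier, or equivalently a continuous left-invariant operator
$A\colon C^\infty(\SU)\to\mathcal D'(\SU)$, is given by
$$
\widehat{Af}(l)=\sigma_A(l)\widehat f(l),\qquad
\sigma_A(l)\in\mathbb C^{d_l\times d_l}.
$$
The following estimate contains both lower bounds of \cite[Theorem 3.1]{ANR},
in which the two quantities on the left are further divided by
$d_l^{1/p'+1/q}\geq1$.

\begin{thm}\label{THM:lower}
If $1<p\leq2\leq q<\infty$ and $A$ is a Fourier multiplier, then for every $l$
$$
\max\Bigl\{\min_n|\sigma_A(l)_{nn}|,\ \frac{|\Tr\sigma_A(l)|}{d_l}\Bigr\}
\leq\|\sigma_A(l)\|_\op\leq\|A\|_{L^p\to L^q}.
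$$
\end{thm}

\begin{proof}
No diagonal entry exceeds the operator norm in modulus, which gives the first
inequality. Since the measure has mass one,
$$
\|Af\|_2\leq\|Af\|_q\leq\|A\|_{L^p\to L^q}\|f\|_p
\leq\|A\|_{L^p\to L^q}\|f\|_2.
$$
Take $f=f_l$ with $\widehat f(l)=vv^*$, where $v$ is any unit vector. By
\eqref{EQ:orth} we get $|\sigma_A(l)v|\leq\|A\|_{L^p\to L^q}$.
\end{proof}

\section{Upper bounds for Fourier multipliers on
\texorpdfstring{$\SU$}{SU(2)}}\label{SEC:upper}

We come to the main theorem, \cite[Theorem 4.1]{ANR}.

\begin{thm}\label{THM:upper}
If $1<p\leq2\leq q<\infty$ and $A$ is a Fourier multiplier, then
$$
\|A\|_{L^p\to L^q}\leq\sqrt{c_pc_{q'}}\,K,\qquad
K=\sup_{s>0}s\Bigl(\sum_{\|\sigma_A(l)\|_\op>s}d_l^2\Bigr)^{\frac1p-\frac1q}.
$$
\end{thm}

When $p=q=2$, an empty sum is understood to contribute zero. The constant is
$1$ in that case, and it never exceeds $2\sqrt{(q-1)/(p-1)}$.

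\begin{lem}\label{LEM:Bessel}
Let $1<p\leq2$, let $f\in L^p$, and let $l_1,\ldots,l_J$ be distinct. If
$0<M_1\leq\dots\leq M_J$ and $|f_{l_1}+\dots+f_{l_n}|\leq M_n$ for every $n$,
then
$$
\sum_{n=1}^J M_n^{p-2}\|f_{l_n}\|_2^2\leq c_p\|f\|_p^p.
$$
\end{lem}

\begin{proof}
For $p=2$ this is Bessel's inequality, so let $p<2$. For $t>0$ put
$u=\sum_{M_n\leq t}f_{l_n}$. Then $|u|\leq t$, and
$\langle f,u\rangle=\|u\|_2^2$ by \eqref{EQ:orth}. The function
$2\Rea(f\overline u)-|u|^2=|f|^2-|f-u|^2$ is at most $2t|f|$ and at most
$|f|^2$. Hence
$$
\sum_{M_n\leq t}\|f_{l_n}\|_2^2
=\int\bigl(2\Rea(f\overline u)-|u|^2\bigr)
\leq\int\min\bigl(2t|f|,|f|^2\bigr).
$$
Multiply by $(2-p)t^{p-3}$ and integrate over $t>0$. The left side becomes
$\sum_nM_n^{p-2}\|f_{l_n}\|_2^2$. The right side becomes $c_p\|f\|_p^p$,
because for $a>0$
\[
(2-p)\Bigl(\int_0^{a/2}2a\,t^{p-2}\,dt+\int_{a/2}^\infty a^2t^{p-3}\,dt\Bigr)
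=\frac{2^{2-p}}{p-1}\,a^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:upper}]
Assume $K<\infty$. Let $f\neq0$ be a trigonometric polynomial and let
$0\neq g\in L^{q'}$. List the indices with $f_l\neq0$ as $l_1,\ldots,l_J$, so
that $\|\sigma_A(l_n)\|_\op$ is non-increasing, and put
$N_n=d_{l_1}^2+\dots+d_{l_n}^2$. If $0<s<\|\sigma_A(l_n)\|_\op$, the sum
defining $K$ is at least $N_n$. Therefore
\begin{equation}\label{EQ:symbol}
\|\sigma_A(l_n)\|_\op\leq KN_n^{\frac1q-\frac1p}
=KN_n^{\frac12-\frac1p}N_n^{\frac12-\frac1{q'}}.
\end{equation}

The kernel $D_n=\sum_{k\leq n}d_{l_k}\chi_{l_k}$ satisfies $|D_n|\leq N_n$ and
$\|D_n\|_2^2=N_n$, so $\int|D_n|^{p'}\leq N_n^{p'-1}$. By
\eqref{EQ:component} and H\"older's inequality we have the familiar
Nikolskii-type bound
$$
|f_{l_1}+\dots+f_{l_n}|\leq\|D_n\|_{p'}\|f\|_p\leq N_n^{\frac1p}\|f\|_p.
$$
Lemma \ref{LEM:Bessel} with $M_n=N_n^{1/p}\|f\|_p$ now gives
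\begin{equation}\label{EQ:Sobolev}
\sum_nN_n^{1-\frac2p}\|f_{l_n}\|_2^2\leq c_p\|f\|_p^2.
\end{equation}
The same argument gives \eqref{EQ:Sobolev} with $g,q'$ in place of $f,p$. By
\eqref{EQ:orth}, \eqref{EQ:symbol} and the Cauchy--Schwarz inequality,
$$
|\langle Af,g\rangle|
\leq\sum_n\|\sigma_A(l_n)\|_\op\|f_{l_n}\|_2\|g_{l_n}\|_2
\leq K\sqrt{c_pc_{q'}}\,\|f\|_p\|g\|_{q'}.
$$
Thus $\|Af\|_q\leq K\sqrt{c_pc_{q'}}\,\|f\|_p$ for trigonometric polynomials.
By density this extends to $L^p$. The extension has the symbol $\sigma_A$,
since Fourier coefficients are continuous on $L^1$.
\end{proof}

Nothing specific to $\SU$ has been used: the proof applies word for word to
any compact group, with $l$ running over its unitary dual.

\section{Proofs of the results of Section \ref{SEC:HLP}}\label{SEC:proofs}

Put $\beta_l=d_l^{-1/2}\|\widehat f(l)\|_\HS$. Then
$\|f_l\|_2^2=d_l^2\beta_l^2$. Moreover $|f_l|\leq d_l^2\beta_l$, by
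\eqref{EQ:component} and $\|t^l(x)\|_\HS=d_l^{1/2}$.

\begin{proof}[Proof of Theorem \ref{THM:Paley}]
We must bound $\sum_ld_l^2\beta_l^pw(l)^{2-p}$. Take finitely many indices
$l_1,\ldots,l_J$ with $\beta_{l_n}>0$, ordered so that $w(l_n)$ is
non-increasing, and set
$$
m_n=d_{l_n}^2,\qquad N_n=\sum_{k\leq n}m_k,\qquad
M_n=\sum_{k\leq n}m_k\beta_{l_k}.
$$
Then $w(l_n)\leq K_w/N_n$. With $a_n=\beta_{l_n}M_n^{p/2-1}$, Lemma
\ref{LEM:Bessel} says that
$$
Z:=\sum_nm_na_n^2\leq c_p\|f\|_p^p.
$$
The means $h_n=N_n^{-1}\sum_{k\leq n}m_ka_k$ obey Hardy's inequality
$\sum_nm_nh_n^2\leq4Z$. We recall its classical proof, which goes back to
Elliott (see \cite[Chapter IX]{HLP}). With $N_0=h_0=0$,
$$
2m_na_nh_n-m_nh_n^2=N_nh_n^2-N_{n-1}h_{n-1}^2+N_{n-1}(h_n-h_{n-1})^2.
$$
Summing gives $\sum m_nh_n^2\leq2\sum m_na_nh_n$, and the Cauchy--Schwarz
inequality finishes the argument.

Since $M_k^{p/2-1}\geq M_n^{p/2-1}$ for $k\leq n$, we have
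$h_n\geq M_n^{p/2}/N_n$, that is,
$\beta_{l_n}^pN_n^{p-2}\leq a_n^ph_n^{2-p}$. H\"older's inequality gives
$$
\sum_nm_n\beta_{l_n}^pw(l_n)^{2-p}
\leq K_w^{2-p}\sum_nm_na_n^ph_n^{2-p}
\leq K_w^{2-p}Z^{\frac p2}(4Z)^{1-\frac p2}.
$$
The right side is at most $C_pK_w^{2-p}\|f\|_p^p$, whichever finite set was
chosen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:HL}]
Apply Theorem \ref{THM:Paley} with $w(l)=d_l^{-3}$. Here $K_w\leq1$, because
the sum of $d^2$ over the positive integers $d\leq R$ is at most $R^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:dual}]
For a trigonometric polynomial $f$ and $g\in L^{p'}$, \eqref{EQ:orth} gives
$$
|\langle f,g\rangle|\leq\sum_l
d_l^{\frac52-\frac4p}\|\widehat f(l)\|_\HS\cdot
d_l^{\frac52-\frac4{p'}}\|\widehat g(l)\|_\HS.
$$
H\"older's inequality and Theorem \ref{THM:HL} for $g$ prove the estimate for
such $f$. In general, this estimate shows that the partial sums of the Fourier
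series are Cauchy in $L^p$, and we pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:HYP}]
For $b=p$ this is Theorem \ref{THM:Paley}. For $b=p'$, take a finite set $F$
and apply that theorem to the weight $v(l)=\beta_l^{p'}\mathbf 1_F(l)$. With
$S=\sum_{l\in F}d_l^2\beta_l^{p'}$ we have $K_v\leq S$. As $p+p'(2-p)=p'$, we
obtain $S\leq C_pS^{2-p}\|f\|_p^p$, so $S^{1/p'}\leq C_p^{1/p}\|f\|_p$ for
every $F$. Finally, if $\frac1b=\frac\theta p+\frac{1-\theta}{p'}$ with
$0<\theta<1$, then
$$
\beta_lw(l)^{\frac1b-\frac1{p'}}
=\bigl(\beta_lw(l)^{\frac1p-\frac1{p'}}\bigr)^\theta\beta_l^{1-\theta},
$$
and H\"older's inequality with the weights $d_l^2$ reduces the claim to the
two cases already proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:trace}]
We have
$|\Tr\widehat f(k)|=|\langle f,\chi_k\rangle|\leq\|f\|_2\leq\|f\|_p$. The
supremum is therefore at most $\|f\|_p/d_l$, and $\sum_ld_l^{-2}=\pi^2/6$.
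\end{proof}

\begin{thebibliography}{99}

\bibitem{ANR} R. Akylzhanov, E. Nursultanov and M. Ruzhansky,
\emph{Hardy--Littlewood--Paley inequalities and Fourier multipliers on SU(2)},
Studia Math. 234 (2016), 1--29; arXiv:1403.1731.

\bibitem{ANR2} R. Akylzhanov, E. Nursultanov and M. Ruzhansky,
\emph{Hardy--Littlewood, Hausdorff--Young--Paley inequalities, and
$L^p$--$L^q$ Fourier multipliers on compact homogeneous manifolds},
J. Math. Anal. Appl. 479 (2019), 1519--1548.

\bibitem{AR} R. Akylzhanov and M. Ruzhansky,
\emph{$L^p$--$L^q$ multipliers on locally compact groups},
J. Funct. Anal. 278 (2020), 108324.

\bibitem{CX} J.-Y. Chemin and C.-J. Xu,
\emph{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de
vecteurs sous-elliptiques},
Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 719--751.

\bibitem{HL} G. H. Hardy and J. E. Littlewood,
\emph{Some new properties of Fourier constants},
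Math. Ann. 97 (1927), 159--209.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge Univ. Press, 1952.

\bibitem{Ho} L. H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. 104 (1960), 93--140.

\bibitem{NT} E. D. Nursultanov and N. T. Tleukhanova,
\emph{Lower and upper bounds for the norm of multipliers of multiple
trigonometric Fourier series in Lebesgue spaces},
Funktsional. Anal. i Prilozhen. 34 (2000), no.~2, 86--88.

\bibitem{P} R. E. A. C. Paley,
\emph{Some theorems on orthogonal functions (1)},
Studia Math. 3 (1931), 226--238.

\bibitem{Ru} M. Rumin,
\emph{Spectral density and Sobolev inequalities for pure and mixed states},
Geom. Funct. Anal. 20 (2010), 817--844; arXiv:0906.2902.

\bibitem{RTu} M. Ruzhansky and K. Tulenov,
\emph{A note on $L^p$--$L^q$ boundedness of Fourier multipliers on
noncommutative spaces}, arXiv:2408.08643.

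\bibitem{RT} M. Ruzhansky and V. Turunen,
\emph{Pseudo-Differential Operators and Symmetries},
Birkh\"auser, Basel, 2010.

\bibitem{Z} H. Zhang,
\emph{$L_p$--$L_q$ Fourier multipliers on locally compact quantum groups},
J. Fourier Anal. Appl. 29 (2023), Paper No.~46; arXiv:2201.08346.

\end{thebibliography}

\end{document}
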